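\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\cut}{\backslash\!\!\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\orb}{\mathcal{O}}
\DeclareMathOperator{\intr}{int}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Depth one laminations from trapping regions]{Depth one laminations transverse to pseudo-Anosov flows, via trapping regions}
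\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface almost transverse to a pseudo-Anosov flow on a closed atoroidal $3$--manifold $M$. Huang and Taylor determined, in terms of $H^1(M\cut S)$, when $S$ is the set of compact leaves of an almost transverse depth one lamination or foliation. We give a short dynamical proof of their theorem. It uses no veering triangulations, branched surfaces or Markov partitions: the noncompact leaves are level sets of a function built from one trapping region in an infinite cyclic cover.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\phi$ be a pseudo-Anosov flow on a closed atoroidal $3$--manifold $M$. A transverse surface that meets every orbit is a fiber of a transverse fibration. If a transverse surface $S$ misses some orbits, one can hope instead to fill its complement, in part or in whole, with noncompact transverse leaves that spiral onto $S$. Huang and Taylor \cite{HT} recently showed that the homology classes of the closed orbits missed by $S$ decide whether this is possible. The purpose of this paper is to give a short proof of their theorem.

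Write $\mc L^0$ for the union of the compact leaves of a lamination $\mc L$. We say $\mc L$ has \emph{depth one} if it has a noncompact leaf and every such leaf is closed in $M\ssm\mc L^0$. A surface or lamination is \emph{almost transverse} to $\phi$ if it is transverse to a dynamic blowup of $\phi$. Given a closed almost transverse surface $S$, let $M\cut S$ be $M$ cut open along $S$. A class $\eta\in H^1(M\cut S)$ is \emph{nonnegative} if $\eta(\gamma)\ge0$ for every closed orbit $\gamma\subset M\cut S$ of a blowup transverse to $S$, and \emph{positive} if all these inequalities are strict. Coefficients are integers; see Remark~\ref{rmk:real} for real classes.

\begin{theorem}[Huang--Taylor]\label{thm:main}
Suppose that $M$ is a closed atoroidal $3$--manifold and that the closed surface $S\subset M$ is almost transverse to a pseudo-Anosov flow $\phi$.
\begin{enumerate}
\item There is an almost transverse depth one lamination $\mc L$ with $\mc L^0=S$ if and only if $H^1(M\cut S)$ contains a nonnegative class that is nontrivial on $\partial(M\cut S)$.
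\item There is an almost transverse depth one foliation $\mc L$ with $\mc L^0=S$ if and only if $H^1(M\cut S)$ contains a positive class.
\end{enumerate}
\end{theorem}

The argument also gives their relative transverse surface theorem, and identifies the classes that the laminations and foliations represent.

\begin{theorem}\label{thm:surface}
In the setting of Theorem~\ref{thm:main}, every nonnegative class is dual to a properly embedded essential surface $\Sigma\subset M\cut S$ such that the branched surface $S\cup\Sigma$ is transverse to a dynamic blowup of $\phi$.
\end{theorem}

\begin{theorem}\label{thm:class}
In the setting of Theorem~\ref{thm:main}, let $\eta\in H^1(M\cut S)$.
\begin{enumerate}
\item The class $\eta$ is nonnegative if and only if it is dual to a properly embedded surface $L\subset M\ssm S$ for which $S\cup L$ is an almost transverse lamination. Such an $L$ has a noncompact component if and only if $\eta$ is nontrivial on $\partial(M\cut S)$.
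\item Suppose $\eta$ is nontrivial on each component of $M\cut S$. Then $\eta$ is positive if and only if it is dual to a fibration $M\ssm S\to S^1$ whose fibers, together with $S$, form an almost transverse depth one foliation $\mc L$ with $\mc L^0=S$.
\end{enumerate}
\end{theorem}

\begin{remark}[Nontriviality]
The zero class is nonnegative, so the statements in \cite{HT} leave a nontriviality condition implicit. We have written it out, and it is forced: by Lemma~\ref{lem:holonomy}, the class dual to a depth one leaf never vanishes on the boundary. No nonnegative class is excluded from Theorem~\ref{thm:surface} or Theorem~\ref{thm:class}(1). As in the construction of \cite{HT}, the surface $L$ may have closed components; these are discarded for Theorem~\ref{thm:main}.
\end{remark}

Here is the idea. A class $\eta$ defines an infinite cyclic cover with a height function. If $\eta$ is nonnegative, the closing lemma shows that orbits lose only a bounded amount of height, even when they may jump within small balls away from the singular orbits (Section~\ref{sec:heights}). The balls that can be reached from high up therefore form a set that is bounded below. This set traps the flow, except along the stable prongs of singular orbits on which $\eta$ vanishes. Sorting those prongs by height produces a tree, and the blowup along this tree removes the exception (Section~\ref{sec:trap}). Averaging along the flow then gives a function whose level sets are the required leaves (Section~\ref{sec:proofs}).

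\begin{remark}[Connections to the literature]
The proof in \cite{HT} carries $S$ on a veering triangulation, builds a branched surface in the complement, extends a carried surface across three kinds of tubes and an $I$--bundle, and then spins it. Our route is closer to Mosher's proof of the transverse surface theorem for closed manifolds \cite{Mos89,Mos90,Mos92b}. We take from it the plan of applying Conley's ideas \cite{Con} in a cyclic cover after blowing up singular orbits. Marty has recently developed such equivariant Lyapunov functions for general flows and for Anosov flows \cite{MarI,MarIII}. Averaging along the flow goes back to Schwartzman \cite{Sch} and Fried \cite{Fri}, and our treatment of positive classes is their argument; compare the approach of Cantwell and Conlon described in \cite[Remark 1.4]{HT}. The closing lemma is standard, and the tree is a cyclic version of Vuillemin's Cartesian tree \cite{Vui}.

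What we add is that a single trapping region suffices, and that it dictates the blowup. No chain recurrence or spectral decomposition is needed, and the boundary causes no extra work. We do not assume any form of the transverse surface theorem. Our only inputs are the background facts in Section~\ref{sec:background} and, for the word ``essential'' in Theorem~\ref{thm:surface}, the same two lemmas of \cite{HTcurve} that are used for this purpose in \cite{HT}.
\end{remark}

\section{Background}\label{sec:background}

Throughout, $M$ is connected and oriented, and $S$ is nonempty but may be disconnected.

\subsection{Pseudo-Anosov flows and their orbit spaces}
For definitions and for the facts below see \cite[Section 4]{FM}, \cite[Section 5]{AT} and \cite{BM}. A \emph{rectangle} is a closed transverse disk, disjoint from the singular orbits, on which the stable and unstable foliations induce the two foliations of a product $I\times I$. Their leaves are its \emph{stable} and \emph{unstable segments}. Every nonsingular point is interior to a rectangle.
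\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Given a rectangle and $\epsilon>0$, the following holds for all large $t$: for every point $x$ of the rectangle, the stable segment through $x$ can be moved along flow lines into the $\epsilon$--ball about $\phi_t(x)$, with $x$ going to $\phi_t(x)$. The same holds for unstable segments in backward time.
\item\label{P2} The space $\orb$ of orbits in the universal cover $\wt M$ is a plane with induced stable and unstable foliations. A stable leaf and an unstable leaf of $\orb$ meet at most once, and each lifted rectangle embeds in $\orb$.
\end{enumerate}

\subsection{Dynamic blowups}
We recall Mosher's construction \cite{Mos90,Mos92b}; see also \cite[Section 3]{LMT}. In a disk transverse to a singular orbit $\gamma$, the prongs form a star whose edges alternate between incoming (stable) and outgoing (unstable). A \emph{blowup tree} is a directed planar tree having these prongs as its outer edges. It must be invariant under the rotation induced by the return map, and at each vertex there must be at least four edges, alternately incoming and outgoing.

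Each blowup tree is realized by a flow $\psi$ in which $\gamma$ is replaced by a \emph{blowup complex}. The vertices suspend to closed orbits, called \emph{vertex orbits}. The inner edges suspend to \emph{blowup annuli}, whose interior orbits run from one boundary orbit to the other in the direction of the edge. A blowdown map $\pi$ semiconjugates $\psi$ to $\phi$. It collapses the complex to $\gamma$, is injective elsewhere, and is the identity outside a neighborhood of $\gamma$ that we may take as small as we like.

We count singular orbits that are not blown up as vertex orbits. We call all edges at a vertex its \emph{prongs}, and identify a prong with the union of the orbits through it. A vertex orbit can itself be blown up, and the result is again a blowup of the original flow. We use two features of the local model.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A vertex orbit $\gamma$ has arbitrarily small open solid torus neighborhoods, called \emph{tubes}, whose closures are fibered by transverse disks and contain no entire orbit other than $\gamma$. A forward (backward) half-orbit in a closed tube lies on $\gamma$ or converges to $\gamma$ along a stable (unstable) prong.
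\item\label{B2} Let $s$ and $u$ be adjacent stable and unstable prongs of $\gamma$, neither of them a blowup annulus, and let $x\in s$ and $y\in u$. There are arbitrarily long orbit segments that start arbitrarily near $x$, follow its orbit into a given tube about $\gamma$, leave the tube along the orbit of $y$, and end arbitrarily near $y$.
\end{enumerate}
For \ref{B2}, note that on the sector between $s$ and $u$ a power of the return map is modeled on $(a,b)\mapsto(\lambda a,b/\lambda)$, whose $n$th iterate takes $(\lambda^{-n}a,b)$ to $(a,\lambda^{-n}b)$.

\subsection{Transverse surfaces}\label{sec:ts}
Since our flows are not smooth at the singular orbits, we call a surface or lamination \emph{transverse} if in small flow boxes $D\times I$ its plaques are graphs of continuous functions $D\to I$. It is cooriented by the flow. If a continuous function $F$ has a continuous derivative $\dot F$ along the flow, then any level set on which $\dot F>0$ is a transverse surface.

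A closed almost transverse surface $S$ is incompressible \cite{Man,Fen}. Up to isotopy, the closed orbits disjoint from $S$ do not depend on the transverse blowup. This follows from \cite[Theorem D]{LMT}, and is what makes the definition of a nonnegative class in \cite{HT} unambiguous.

From now on $\phi$ denotes a blowup transverse to $S$ with the fewest annuli, and $\phi^\flat$ the original pseudo-Anosov flow. Then \emph{$S$ meets every orbit in the interior of a blowup annulus}. Indeed, an annulus missed by $S$ could be collapsed. So $S$ either meets a boundary orbit, onto which all interior orbits spiral, or meets the annulus in a core curve, which they all cross.

Set $N=M\cut S$. Let $K\subset\intr N$ be the compact union of the orbits that miss $S$, and let $E$ be the union of all vertex orbits and blowup annuli. We have just seen that $K\cap E$ consists of finitely many vertex orbits. Fix tubes about them with disjoint closures in $\intr N$, and let $U$ be the union of these tubes. Then $K\ssm U$ is compact and disjoint from $E$.

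The flow enters $N$ along $\partial_-N$ and leaves along $\partial_+N$. Attach \emph{ends} to form
\[
X=\big(\partial_-N\times(-\infty,0]\big)\ \cup\ N\ \cup\ \big(\partial_+N\times[0,\infty)\big),
\]
and extend $\phi$ to a complete flow on $X$ by translation in the second coordinate. Sliding along flow lines near $S$ identifies $X$ with $M\ssm S$, preserving oriented orbits. We say that something holds \emph{far out} if it holds over the complement of a compact subset of $X$.

\section{Heights of orbits in $M\cut S$}\label{sec:heights}

\subsection{Closing up orbit segments}
Call an open ball \emph{small} if its closure lies in the interior of an embedded flow box $\phi_{[-\delta,\delta]}(R)\subset\intr N\ssm E$, where $R$ is a rectangle.

\begin{lemma}\label{lem:closing}
Given finitely many small balls, there is $T\ge1$ with the following property. Let $\alpha_1,\dots,\alpha_n$ be orbit segments in $N$ of length at least $T$. Suppose that for each $i$ mod $n$, one of the balls contains both the end of $\alpha_i$ and the start of $\alpha_{i+1}$. Then the loop obtained by joining the segments in these balls is freely homotopic in $N$ to a positive multiple of a closed orbit.
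\end{lemma}

\begin{proof}
Away from $E$ we may identify $\phi$ with $\phi^\flat$, and we work in the orbit space $\orb$ of the latter. For a rectangle $R\subset\orb$, let $I^s(R)$ and $I^u(R)$ be the sets of stable and unstable leaves meeting $R$. By \ref{P2} these are compact intervals.

Suppose an orbit segment in $\wt M$ runs from a lift of one ball to a lift of another. Let $R,R'\subset\orb$ be the corresponding rectangles and $q\in R\cap R'$ the orbit. By \ref{P1}, if the segment is longer than a suitable $T$, then the stable segment of $R$ through $q$ lies in $\intr R'$, and the unstable segment of $R'$ through $q$ lies in $\intr R$. Hence
\begin{equation}\label{eq:nest}
I^s(R')\subset\intr I^s(R)\qquad\text{and}\qquad I^u(R)\subset\intr I^u(R').
\end{equation}

Lift the loop to a component $\wt N\subset\wt M$ of the preimage of $\intr N$. As $S$ is incompressible, $\wt N$ is simply connected. We get rectangles $R_0,\dots,R_n=gR_0$, where $g\in\pi_1(N)$ represents the loop. The relation \eqref{eq:nest} is transitive, so $g$ maps $I^s(R_0)$ into its interior and $g^{-1}$ maps $I^u(R_0)$ into its interior. Thus $g\ne1$, and $g$ fixes a leaf in each interval. It therefore fixes their intersection point $p\in\intr R_0$.

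The element $g$ translates the orbit $p$ forward. Otherwise the same use of \ref{P1} would give $I^s(g^{-k}R_0)\subset I^s(R_0)$ for large $k$, whereas $I^s(R_0)\subsetneq I^s(g^{-k}R_0)$. Finally, each lift of $S$ separates $\wt M$ and is crossed in one direction only, so an orbit that leaves $\wt N$ never returns. The orbit $p$ meets $\wt N$ and is $g$--invariant, so it lies in $\wt N$. Its quotient by $g$ is the required closed orbit.
\end{proof}

Cover $K\ssm U$ by finitely many small balls $B$, and for each choose a small ball $B^*\supset\ol B$. Fix $T$ as in Lemma~\ref{lem:closing} for the balls $B^*$. The points of $N$ outside the balls $B$ and the tubes form a compact set disjoint from $K$. So we can enlarge $T$ until each of them reaches $\partial N$ within time $T$, in the past or in the future.

\subsection{The height function}
Fix a nonnegative class $\eta$. Represent it by a map $X\to\R/\Z$ with the following normalizations.
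\begin{itemize}
\item On the ends it is $(y,t)\mapsto f(y)+t$, for a smooth map $f\colon\partial N\to\R/\Z$.
\item On the tube about $\gamma$ it is $\eta(\gamma)\,\theta$, where $\theta$ is the fibration of the tube over $\R/\Z$ by transverse disks, increasing along the flow.
\end{itemize}
Pulling back $\R\to\R/\Z$ gives a cover $\wh X\to X$, possibly disconnected, with a deck transformation $\tau$ and a \emph{height function}
\[
H\colon\wh X\to\R,\qquad H\circ\tau=H+1.
\]
We also write $\phi$ for the lifted flow. Along it, $H$ changes by a bounded amount in bounded time, and does not decrease in the tubes or the ends. If $\gamma\subset K$ is a vertex orbit with $\eta(\gamma)=0$, its lifts are closed orbits, which we call \emph{null orbits}. The height is constant on the tube about a null orbit.

From now on, a \emph{ball} is a lift to $\wh X$ of one of the chosen balls $B$. We draw an arrow $B\to B'$ if an orbit segment of length at least $T$ runs from $B^*$ to $(B')^*$. By Lemma~\ref{lem:closing},
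\begin{equation}\label{eq:cycle}
B\to\cdots\to\tau^kB\quad\text{implies}\quad k\ge0,\ \text{ and $k>0$ if $\eta$ is positive.}
\end{equation}

\begin{lemma}\label{lem:drop}
There is $c>0$ such that $H(y)>H(x)-c$ in each of the following cases:
\begin{enumerate}
\item $x\in B^*$ and $y\in(B')^*$, where a path of arrows, possibly empty, leads from $B$ to $B'$;
\item $y$ lies on the forward orbit of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit segment that misses the balls lies in the tubes and the ends, except during two time intervals of length at most $T$. So it loses a bounded amount of height.

Call a segment defining an arrow \emph{elementary} if it misses the balls except during its first and last $T$ units of time. Elementary segments also lose a bounded amount of height. Any other segment defining an arrow can be cut at a point of a ball into two segments of length at least $T$. So in (1) we may assume that all arrows are elementary. If the path visits $B_1$ and later $\tau^kB_1$, delete the portion in between and translate the rest by $\tau^{-k}$. By \eqref{eq:cycle} this does not raise the last ball. Since there are finitely many balls modulo $\tau$, we are reduced to paths of bounded length, and (1) follows.

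For (2), cut the segment at its first and last visits to the closure of a ball, if there are any. The outer pieces miss the balls, and the middle piece is shorter than $T$ or defines an arrow.
\end{proof}

\begin{lemma}\label{lem:three}
Every forward orbit in $\wh X$ has height tending to $\infty$, or meets balls at arbitrarily late times, or converges to a null orbit.
\end{lemma}

\begin{proof}
If the orbit enters a positive end, then $H\to\infty$. Otherwise its projection to $X$ accumulates only on $K$, so it eventually stays in the union of the balls and the tubes. If it stops meeting balls, it stays in one tube and converges to the core $\gamma$, by \ref{B1}. Then either $\eta(\gamma)>0$ and $H\to\infty$, or $\eta(\gamma)=0$.
\end{proof}

\section{From nonnegative classes to trapping regions}\label{sec:trap}

Call an open set $A\subset\wh X$ a \emph{trap} for a flow $\psi$ if
\begin{enumerate}[label=(T\arabic*)]
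\item\label{T1} for some $r$, the set $A$ is the union of $\{H>r\}$ and a relatively compact set, and
\item\label{T2} for every $x\in\ol A$ there is $t\ge1$ with $\psi_t(x)\in A$.
\end{enumerate}

\begin{proposition}\label{prop:trap}
There is a dynamic blowup $\psi$ of $\phi$, supported in the tubes, whose lift to $\wh X$ has a trap.
\end{proposition}

The proof has three steps. We first write down a set that is a trap except along stable prongs of null orbits, then choose the blowup, and then repair the set.

\subsection*{Step 1}
Let $r=2c$. Let $\mc A$ be the collection of balls that can be reached by a path of arrows, possibly empty, from a ball that meets $\{H>0\}$. Set
\[
A_0=\{H>r\}\cup\bigcup_{B\in\mc A}B.
\]
Then $\tau A_0\subset A_0$, and $H>-c$ on $A_0$ by Lemma~\ref{lem:drop}. Only finitely many balls meet $\{-c\le H\le r\}$, so $A_0$ satisfies \ref{T1}. A point of $\ol{A_0}$ has height at least $r$ or lies in $\ol B$ for some $B\in\mc A$. Each null orbit has a neighborhood that misses all balls and on which $H$ is constant. This neighborhood is contained in $A_0$ or disjoint from it.

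\begin{claim}\label{claim:forward}
If $x\in\ol{A_0}$, then either $\phi_t(x)\in A_0$ for some $t\ge1$, or $x$ lies on a stable prong of a null orbit disjoint from $\ol{A_0}$.
\end{claim}

\begin{proof}
Suppose the orbit of $x$ meets a ball $B'$ after time $T$. If $x\in\ol B$ with $B\in\mc A$, then $B\to B'$. If $H(x)\ge r$, then $B'$ meets $\{H>0\}$ by Lemma~\ref{lem:drop}. Either way $B'\in\mc A$. The orbit also enters $A_0$ if its height tends to $\infty$ or if it converges to a null orbit in $A_0$. By Lemma~\ref{lem:three}, only the stated alternative remains.
\end{proof}

\begin{claim}\label{claim:adjacent}
Let $s$ and $u$ be adjacent stable and unstable prongs of a null orbit $\gamma$. If $s$ meets $\ol{A_0}$, then every orbit in $u$ meets $A_0$.
\end{claim}

\begin{proof}
An orbit in $u$ that enters an end has $H\to\infty$. Any other orbit in $u$ projects into $K$ but, by \ref{B1}, not into $U$. So it meets a ball $B'$, and it suffices to show that $B'\in\mc A$.

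If $H\ge r$ somewhere on $s$, then Lemma~\ref{lem:drop} gives $H>r-c$ on $\gamma$ and $H>r-2c=0$ on $u$. Hence $B'\in\mc A$. Otherwise $s$ meets $\ol B$ for some $B\in\mc A$. Closed balls miss the preimage of $E$, so neither $s$ nor $u$ is a blowup annulus. By \ref{B2} there is an orbit segment of length at least $T$ from $B^*$ to $B'$. Thus $B\to B'$, and again $B'\in\mc A$.
\end{proof}

\subsection*{Step 2}
Label each stable prong $s$ of each null orbit by
\[
a(s)=\max\{k\in\Z : s\text{ meets }\tau^k\ol{A_0}\}.
\]
The maximum exists because $\{H>r\}\subset A_0\subset\{H>-c\}$ and because, by Lemma~\ref{lem:drop}, $H$ is bounded above on $s$. The labels are invariant under the return map, and $a(\tau s)=a(s)+1$. Since $\tau A_0\subset A_0$, the prong $s$ meets $\ol{A_0}$ exactly when $a(s)\ge0$.

\begin{lemma}\label{lem:tree}
Each null orbit $\gamma$ has a blowup tree, possibly with only one vertex, and an invariant labeling of its vertices by integers $a(v)$, such that
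\begin{enumerate}
\item if a stable prong $s$ of $\gamma$ ends at $v$, then $a(s)\le a(v)$;
\item the labels strictly increase along inner edges;
\item if an unstable prong of $\gamma$ starts at $v$, then it is adjacent at $\gamma$ to a stable prong $s$ with $a(s)=a(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach the stable prongs of least label to a root vertex, and give the root that label. Removing them from the cyclic list of prongs leaves intervals, each of which begins and ends with an unstable prong. If an interval is a single unstable prong, attach it to the root. Otherwise, draw an edge from the root to a new vertex. Attach to this vertex the stable prongs of least label in the interval, and give it that label. Then treat the subintervals that remain in the same way, with the new vertex in place of the root.

The result is a planar tree that satisfies (1)--(3), and incoming and outgoing edges alternate at each vertex. Every vertex has valence at least four, except that the root has valence two if only one prong has the least label. In that case erase the root, so that this prong ends at the next vertex; properties (1)--(3) persist. No choices were made, so the labeled tree is invariant under the return map.
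\end{proof}

For example, take a $3$--pronged orbit with labels $0,1,2$. The tree has one inner edge, and it points to a vertex that carries the prong labeled $2$ and its two neighbors.

Adding $1$ to all labels does not change the tree, so the trees are $\tau$--equivariant. They therefore define a blowup $\psi$ of $\phi$ on $M$. We take its support to lie in the tubes and to miss the closed balls. Then $\psi$ is still transverse to $S$, and the lifted blowdown map $\pi$ satisfies $H\circ\pi=H$, $\pi^{-1}(A_0)=A_0$ and $\pi^{-1}(\ol{A_0})=\ol{A_0}$.

\subsection*{Step 3}
Let $v_1,\dots,v_m$ be the vertex orbits of the new trees that have label at least $0$ and do not lie in $A_0$. There are finitely many, since $H\le r$ on them and the difference $a(v)-H(v)$ takes finitely many values. Each has a neighborhood disjoint from $A_0$. Order them so that the labels are nonincreasing. By Lemma~\ref{lem:tree}(2), Lemma~\ref{lem:tree}(3) and Claim~\ref{claim:adjacent},
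\begin{equation}\label{eq:leave}
\text{\emph{each orbit in an unstable prong of $v_i$ meets $A_0$ or converges to some $v_j$, $j<i$.}}
\end{equation}

We define $A_i=A_{i-1}\cup V_i$ inductively. Here $V_i$ is a tube about $v_i$ whose closure misses the other $v_j$, chosen so that
\begin{equation}\label{eq:tube}
\text{\emph{each point of $\ol{V_i}$ converges to $v_i$ or lies in $A_{i-1}$ at some time $t\ge1$.}}
\end{equation}
To see that any small enough tube works, fix a closed tube $Z$ about $v_i$ disjoint from $A_{i-1}$. Suppose that points $x_n$ approaching $v_i$ violate \eqref{eq:tube}. By \ref{B1} their forward orbits leave $Z$. They first do so at points $y_n\in\partial Z$, after times that tend to $\infty$. Pass to a subsequence with $y_n\to y$. The backward orbit of $y$ lies in $Z$, so $y$ is on an unstable prong of $v_i$. By \eqref{eq:leave} the orbit of $y$ meets the open set $A_{i-1}$, necessarily in the future. So does the orbit of $y_n$ for large $n$, a contradiction.

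Finally, we check that $A=A_m$ is a trap for $\psi$. Property \ref{T1} is inherited from $A_0$, and \eqref{eq:tube} gives \ref{T2} on each $\ol{V_i}$. For $x\in\ol{A_0}$, apply Claim~\ref{claim:forward} to $\pi(x)$. Either $\psi_t(x)\in A_0$ for some $t\ge1$, or $\pi(x)$ lies on a stable prong $s$, with $a(s)\ge0$, of a null orbit outside $A_0$. In the second case $x$ converges under $\psi$ to the vertex orbit at which $s$ ends. By Lemma~\ref{lem:tree}(1) this is one of the $v_i$, so the orbit of $x$ eventually stays in $V_i$. This proves Proposition~\ref{prop:trap}. \qed

\section{Level sets and proofs of the main theorems}\label{sec:proofs}

\begin{proposition}\label{prop:function}
Let $\eta$ be nonnegative and let $\psi$ be as in Proposition~\ref{prop:trap}. There is a continuous function $F\colon\wh X\to\R$, with continuous derivative $\dot F$ along $\psi$, such that
\begin{enumerate}
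\item $F\circ\tau=F+1$;
\item $\dot F\ge0$ everywhere, and $\dot F>0$ wherever $F\notin\Z$;
\item far out, $F=F_0\circ H$ for some function $F_0\colon\R\to\R$.
\end{enumerate}
If $\eta$ is positive, we can take $\psi=\phi$ and $\dot F>0$ everywhere.
\end{proposition}

\begin{proof}
Let $A$ be a trap. By \ref{T1}, the time $t=1$ works in \ref{T2} outside a compact subset of $\ol A$. As $A$ is open, we can therefore always take $t\in[1,\ell]$, for a fixed $\ell$. Put
\[
W=\psi_{[0,\ell]}(A),\qquad W'=\psi_\ell(\ol W).
\]
An orbit starting in $A$ revisits $A$ with gaps in $[1,\ell]$, so the open set $W$ is forward invariant. Hence so is the closed set $W'$. Since $\ol W=\psi_{[0,\ell]}(\ol A)$ and every point of $\ol A$ reaches $A$ by time $\ell$, we have $W'\subset W$. Far out, $W=\{H>r\}$ and $W'=\{H\ge r+\ell\}$.

Choose a continuous function $w\colon\wh X\to[0,1]$ that is positive exactly on $W$, equals $1$ exactly on $W'$, and far out is a function of $H$. Then $w=0$ where $H\ll0$ and $w=1$ where $H\gg0$. So the sums in
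\[
G=\sum_{k\ge1}w\circ\tau^{-k}-\sum_{k\le0}\big(1-w\circ\tau^{-k}\big)
\]
are locally finite, and $G\circ\tau=G+1$. Define
\[
F(x)=\frac1\ell\int_0^\ell G(\psi_t(x))\,dt .
\]
Properties (1) and (3) are clear, and
\[
\dot F(x)=\frac1\ell\sum_{k\in\Z}\big(w(\psi_\ell(z_k))-w(z_k)\big),\qquad\text{where } z_k=\tau^{-k}x.
\]
If $w(z)>0$, then $w(\psi_\ell(z))=1$. So each term is nonnegative, and it vanishes only if both values are $0$ or both are $1$. In that case $w$ is identically $0$ or identically $1$ on the segment $\psi_{[0,\ell]}(z_k)$, because $W$ and $W'$ are forward invariant. Thus if $\dot F(x)=0$, then $G$ is a constant integer on $\psi_{[0,\ell]}(x)$, and $F(x)\in\Z$. This proves (2).

Now let $\eta$ be positive, so that there are no null orbits. An orbit that meets balls at arbitrarily late times yields a path $\tau^{k_1}B\to\tau^{k_2}B\to\cdots$, and $k_1<k_2<\cdots$ by \eqref{eq:cycle}. So by Lemma~\ref{lem:three}, for each $x$ there is $t>0$ with $H(\phi_t(x))>H(x)+c$. This condition on $x$ is open and $\tau$--invariant, and it holds far out with $t=c+1$. Hence we can always take $t\le\ell$, for a fixed $\ell$. Lemma~\ref{lem:drop} then gives $H\circ\phi_\ell>H$, and $F=\frac1\ell\int_0^\ell H\circ\phi_t\,dt$ is as required.
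\end{proof}

The next lemma, a standard holonomy argument, explains the nontriviality condition.

\begin{lemma}\label{lem:holonomy}
Let $L\subset M\ssm S$ be a properly embedded surface, dual to $\eta$, such that $S\cup L$ is a lamination transverse to a flow. Then $L$ has a noncompact component if and only if $\eta$ is nontrivial on $\partial N$.
\end{lemma}

\begin{proof}
Let $P$ be a component of $\partial N$. If $L$ does not accumulate on $P$, then $\eta|_P=0$. If it does, a short flow segment ending on $P$ meets $L$ in a sequence $x_1,x_2,\dots$ converging monotonically to $P$. The holonomy of a loop $\beta$ in $P$ preserves order, so it sends $x_n$ to $x_{n+k}$ for a fixed $k$ and all large $n$. Closing up the leafwise path along the flow segment shows that $k=\pm\eta(\beta)$.

So if $\eta|_P\ne0$, some component of $L$ contains infinitely many $x_n$ and is noncompact. If $\eta|_P=0$, then generators of $\pi_1(P)$ fix $x_n$ for all large $n$, and these $x_n$ lie on closed copies of $P$. In that case no noncompact component accumulates on $P$. Since each noncompact component accumulates on some $P$, the lemma follows.
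\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Closed orbits cross transverse surfaces positively, and they cross every fiber of a transverse fibration. This gives the ``if'' directions. The second sentence of (1) is Lemma~\ref{lem:holonomy}.

Let $\eta$ be nonnegative. The function $F$ of Proposition~\ref{prop:function} descends to a map $\ol F\colon X\to\R/\Z$. This map represents $\eta$, because $F-H$ is $\tau$--invariant. So $L=\ol F{}^{-1}(1/2)$ is a properly embedded surface in $X=M\ssm S$, transverse to $\psi$ and dual to $\eta$.

It remains to look near $S$. The function $F_0$ commutes with integer translations, is nondecreasing, and has positive derivative where it is not an integer. So it takes the value $1/2$ at a single point $h$, and far out
\begin{equation}\label{eq:spiral}
L=\{(y,t): f(y)+t\equiv h \bmod \Z\}.
\end{equation}
Choose the identification of $X$ with $M\ssm S$ so that, far out, $(y,t)\in\partial_\pm N\times\R$ is the point at flow time $\mp e^{\mp t}$ from $y\in S$. Over a disk in $S$, on which we lift $f$ to $\R$, the level sets of $f(y)+t$ become the graphs of the functions $\mp\lambda e^{\pm f}$ with $\lambda>0$. Together with $S$ itself, where $\lambda=0$, these graphs form a transverse foliation chart. Hence $S\cup L$ is a lamination transverse to $\psi$. This proves (1).

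If $\eta$ is positive, then $\dot F>0$ everywhere, and the same charts show that $S$ and the level sets of $\ol F$ form a transverse foliation of $M$. Reparametrize the flow on $X$ so that $\dot F=1$. It remains complete and now permutes the level sets, so $\ol F$ is a fibration. Suppose a fiber had a compact component $P$. The flow would sweep $P$ over a whole component $X_0$ of $X$. As $X_0$ is noncompact, $P$ could never return to itself. So $X_0\cong P\times\R$, and $\eta$ would vanish on $X_0$, contrary to hypothesis. Thus the leaves in $M\ssm S$ are noncompact. They are closed in $M\ssm S$, so the foliation has depth one. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a nonnegative class that is nontrivial on $\partial N$, take $L$ from Theorem~\ref{thm:class}(1). Then $S$ and the noncompact components of $L$ form the required lamination.

Given a positive class, consider a component of $N$ on which it vanishes. This component contains no closed orbit. It has nonzero first cohomology, because its boundary has positive genus. So we can change the class to be nontrivial on it while remaining positive. After doing this for each such component, apply Theorem~\ref{thm:class}(2).

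Conversely, let $\mc L$ be a depth one lamination with $\mc L^0=S$, transverse to some blowup. A noncompact leaf $L$ is closed in $M\ssm S$. So it meets transversals in countable closed sets, which have isolated points, and by holonomy all their points are isolated. Thus $L$ is properly embedded in $M\ssm S$. By Theorem~\ref{thm:class}(1) its dual class is nonnegative and nontrivial on $\partial N$.

If $\mc L$ is a foliation, every point of $M\ssm S$ lies on a noncompact leaf, and the orbits of all nearby points meet that leaf. The orbits missing $S$ form a compact set, so finitely many noncompact leaves suffice to meet all of them. The sum of the classes dual to these leaves is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Take $L$ as in \eqref{eq:spiral}. Choose $t_0$ large, with $h\mp t_0$ a regular value of $f$ on $\partial_\pm N$, and cut off the ends of $X$ at $|t|=t_0$. Sliding along flow lines identifies what remains with $N$. It meets $L$ in a compact, properly embedded, transverse surface $\Sigma$ dual to $\eta$. Near its boundary $\Sigma$ is a graph over one side of $\partial\Sigma$ in $S$. So it can be bent along flow lines to make $S\cup\Sigma$ a transverse branched surface.

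We make $\Sigma$ essential just as in \cite{HT}. After disks of contact in $\partial N$ are capped off, a properly embedded transverse surface in $N$ is incompressible \cite[Lemma 3.6]{HTcurve}, and its boundary compressions can be performed so that it stays transverse \cite[Lemma 3.7]{HTcurve}. Finitely many of these operations, which preserve the class, give an essential surface.
\end{proof}

\begin{remark}[Real classes]\label{rmk:real}
Theorem~\ref{thm:main} is unchanged if real coefficients are allowed. To see this, project the elementary segments from the proof of Lemma~\ref{lem:drop} to $N$; they do not depend on $\eta$. Apart from its first and last $T$ units of time, such a segment lies in a single tube. So up to homotopy with endpoints in the balls, they all arise from a finite list of them by inserting nonnegative powers of vertex orbits in $K$. Every other closed orbit in $N$ has a multiple that is a concatenation of elementary segments.

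Now take the vertex orbits in $K$, together with the closed orbits that Lemma~\ref{lem:closing} assigns to the simple cycles formed from the finite list. Every closed orbit in $N$ has a multiple homologous to a nonempty sum of these finitely many orbits. Hence the nonnegative real classes form a rational polyhedral cone. Being positive and being nontrivial on $\partial N$ are open conditions on this cone, so each holds for an integral class if it holds for a real one.
\end{remark}

\begin{thebibliography}{Mos92b}

\bibitem[AT24]{AT} I.~Agol and C.~C. Tsang, \emph{Dynamics of veering triangulations: infinitesimal components of their flow graphs and applications}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[BM25]{BM} T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, monograph, 2025.

\bibitem[Con78]{Con} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

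\bibitem[Fen99]{Fen} S.~Fenley, \emph{Surfaces transverse to pseudo-Anosov flows and virtual fibers in $3$-manifolds}, Topology \textbf{38} (1999).

\bibitem[FM01]{FM} S.~Fenley and L.~Mosher, \emph{Quasigeodesic flows in hyperbolic $3$-manifolds}, Topology \textbf{40} (2001), 503--537.

\bibitem[Fri82]{Fri} D.~Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

\bibitem[HT26a]{HT} J.~Huang and S.~J. Taylor, \emph{Constructing depth one laminations transverse to pseudo-Anosov flows}, arXiv:2607.01672.

\bibitem[HT26b]{HTcurve} J.~Huang and S.~J. Taylor, \emph{Pseudo-Anosov flows, hyperbolic geometry, and the curve graph}, arXiv:2602.11595.

\bibitem[LMT25]{LMT} M.~P. Landry, Y.~N. Minsky, and S.~J. Taylor, \emph{Transverse surfaces and pseudo-Anosov flows}, arXiv:2406.17717.

\bibitem[Man98]{Man} B.~Mangum, \emph{Incompressible surfaces and pseudo-Anosov flows}, Topology Appl. \textbf{87} (1998).

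\bibitem[Mar25]{MarI} T.~Marty, \emph{Partial section I: $\alpha$-recurrence and equivariant Lyapunov maps}, arXiv:2512.04994.

\bibitem[Mar26]{MarIII} T.~Marty, \emph{Partial section III: for Anosov flows}, arXiv:2605.30956.

\bibitem[Mos89]{Mos89} L.~Mosher, \emph{Equivariant spectral decomposition for flows with a $\Z$-action}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 329--378.

\bibitem[Mos90]{Mos90} L.~Mosher, \emph{Correction to `Equivariant spectral decomposition for flows with a $\Z$-action'}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 787--791.

\bibitem[Mos92]{Mos92b} L.~Mosher, \emph{Dynamical systems and the homology norm of a $3$-manifold II}, Invent. Math. \textbf{107} (1992), 243--281.

\bibitem[Sch57]{Sch} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem[Vui80]{Vui} J.~Vuillemin, \emph{A unifying look at data structures}, Comm. ACM \textbf{23} (1980), 229--239.

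\end{thebibliography}

\end{document}
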